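# Cut and stack: a short proof of the small symbolic model property for OSC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elad, Padon and Shoham proved that every satisfiable sentence of the Ordered Self-Cycle fragment (OSC) has a possibly infinite model with a bounded finite description, and deduced that OSC is decidable. We give a short elementary proof. We cut a finite piece out of a model and stack ℤ copies of it. One family of order embeddings then defines the functions and verifies all atomic formulas. The argument treats all sorts at once and gives decidability without Presburger arithmetic. It also shows that the offsets −1, 0, 1 always suffice, and it improves the size bound.

## 1. The theorem and its previous proofs

### 1.1 The fragment

We use many-sorted first-order logic with equality. One sort $o$ carries a relation $\prec$, and the sentence $A$ says that $\prec$ is a strict linear order. We call the other sorts *side sorts*.

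The *alternation graph* of a sentence has the sorts as vertices. It has an edge $s\to s'$ if some function symbol has an argument of sort $s$ and value of sort $s'$. It also has this edge if, in negation normal form, an $\exists$ of sort $s'$ lies in the scope of a $\forall$ of sort $s$.

An *OSC sentence* [1, §6] is a sentence $\varphi=A\wedge\psi$ such that:

- **(O1)** $\psi$ uses only one variable $x$ of sort $o$, which may be quantified many times.
- **(O2)** The alternation graph of $\psi$ has no cycles except loops at $o$, and no edge from $o$ to a side sort.
- **(O3)** Every function or relation symbol other than $\prec$ has at most one argument of sort $o$.
- **(O4)** In $\psi$, every function argument of sort $o$ is $x$ or a ground term.

Equality is allowed at every sort. The vocabulary consists of the symbols occurring in $\varphi$. We write the argument of sort $o$ first, as the index terms below presuppose. Free variables, if wanted, can be quantified existentially at the front.

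### 1.2 Symbolic models

The template family $\mathbb S$ of [1] describes structures of the following kind. Each sort has finitely many *nodes*. A *regular* node $a$ contributes one element $(a,0)$. A *summary* node $a$ contributes the elements $(a,z)$ for all indices $z\in\mathbb Z$. Constants denote regular nodes.

The other symbols are specified separately on each tuple of argument nodes. Let $x_1,x_2$ stand for the indices of the first two arguments.

- A function is given by a target node and an index term, either $0$ or $x_1+k$ with $k\in\mathbb Z$. The resulting index must be $0$ if the target is regular.
- A relation is given by $\top$ or $\bot$. For $\prec$, the formulas $x_1<x_2$ and $x_1\le x_2$ are also allowed.

Such a description is a *symbolic structure*. A *template* fixes the nodes and, for each symbol, a finite set of permitted terms or formulas. A sentence *has a model in* a template if some permitted description yields a model of it.

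**Theorem 1** (Elad, Padon and Shoham [1, §6]). *From an OSC sentence $\varphi$ one can compute a finite set $\mathcal F(\varphi)\subseteq\mathbb S$ such that $\varphi$ is satisfiable if and only if it has a model in some template of $\mathcal F(\varphi)$. Moreover, satisfiability of OSC sentences is decidable.*

### 1.3 Previous proofs

The proof in [1] first treats a single sort. It groups the elements of a model by three families of atoms, called element, image and mixed atoms. It defines functions on these classes by matching image atoms with element atoms, breaking ties consistently, and computing offsets from ranks. The different kinds of atoms are then checked separately. A second stage handles the side sorts. Decidability follows by translation into linear integer arithmetic.

Suppose there is one sort, and the Skolemized sentence contains $g$ ground terms, $m$ unary relations and $\ell$ unary functions. Put

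$$K=(g+1)2^m .$$

Then [1] obtains at most $g$ regular nodes, offsets $|k|\le\ell$, and at most $\mathrm{ob}(\ell+1)K^{\ell+1}$ summary nodes. Here $\mathrm{ob}$ is the ordered Bell number.

Elad and Shoham applied the theorem to finite and well-founded satisfiability [2]. The most recent proof I know is their generic recipe [3], which they describe as extending and simplifying [1]. It builds a symbolic model in several steps, some depending on the order axioms and on a base theory. It obtains decidability by model checking in that theory. It also covers other orders, such as prefix orders, which are not treated here. My description of [3] follows its introduction; the detailed comparison below is with [1].

### 1.4 What is new

We take the nodes to be actual elements of a model, rather than classes of elements. The function values at a point are then already correctly ordered among themselves. It remains only to put the smaller ones one level below the point and the larger ones one level above it.

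This removes the image atoms, the mixed atoms, the search for matching nodes, the tie-breaking order and the ranks. One embedding replaces the case analysis on atoms. There is no separate many-sorted stage and no arithmetic decision procedure. The only outside facts used are Skolemization and the preservation of universal sentences in substructures.

The conclusion is also stronger. A *unit template* is one that permits the index terms $0,\ x_1-1,\ x_1,\ x_1+1$ and all the relation formulas listed above.

**Theorem 2.** *From an OSC sentence $\varphi$ one can compute a number $n$ such that the following are equivalent:*

1. *$\varphi$ is satisfiable.*
2. *$\varphi$ has a seed (a finite certificate, defined in §2) with at most $n$ elements.*
3. *$\varphi$ has a model in a unit template with at most $n$ nodes.*

*In the one-sorted case, $g$ regular nodes and $(2\ell+1)K$ summary nodes suffice.*

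Since $2\ell+1\le\mathrm{ob}(\ell+1)$, this includes the bounds of [1]. It also shows that the fixed heuristic template family of [1, §7] is complete for OSC. A footnote there points out that the original construction may need offsets outside that family.

Some ingredients are inherited. Dividing the order at the values of ground terms, and interleaving copies of ℤ between them, come from [1]. Shrinking the side sorts is the standard argument for stratified formulas [4]. Letting an element imitate a representative of its type, with witnesses in a neighbouring copy, is a classical device in small model constructions; see, for example, [5].

## 2. Skolem form and seeds

Put $\psi$ in negation normal form, with no side variable bound twice. Repeatedly replace an outermost existential subformula $\exists v\,\chi$ by $\chi[h(\bar u)/v]$, where $h$ is new and $\bar u$ lists the free variables of $\exists v\,\chi$. Call the result $\psi^*$. It is built from literals by $\wedge$, $\vee$ and $\forall$. It implies $\psi$, and every model of $\psi$ expands to a model of it.

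Each variable in $\bar u$ is universally quantified above $\exists v$, so $h$ adds no edge to the alternation graph. Also, $x$ is not in $\bar u$. This is clear if $v=x$, and follows from (O2) otherwise. Hence (O1)–(O3) still hold.

By (O2), a side term has no subterm of sort $o$. By (O3), (O4), and the fact that the substituted terms do not contain $x$, we have:

> **(∗)** Every term of $\psi^*$ containing $x$ is either $x$ or $f(x,\bar t)$, where $\bar t$ consists of side terms.

Here and below, the terms of $\psi^*$ include their subterms. We call a term *$x$-free* if it does not contain $x$.

Add one constant of each side sort to the vocabulary. By (O2), the set $T$ of all ground side terms is finite and computable. Define three numbers:

- $g$ counts the terms obtained from the $x$-free terms of sort $o$ in $\psi^*$ by substituting members of $T$ for all variables.
- $m$ counts the atoms $R(x,\bar t)$ with $\bar t$ from $T$.
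- $\ell$ counts the terms $f(x,\bar t)$ with $\bar t$ from $T$.

For one sort these are the numbers of §1.3. Put

$$K=(g+1)2^m,\qquad n=|T|+(\ell+1)(g+K).$$

Let $B$ be a structure that satisfies $A$ and has finite side sorts. Write $B_o$ for its domain of sort $o$. The letter $\bar b$ always denotes a tuple of side elements, possibly empty.

An element of $B_o$ is *named* if it is the value of an $x$-free term of $\psi^*$ under some assignment. The finitely many named elements divide $B_o$ into intervals, called *cells*. Each named element is a cell by itself. Two unnamed elements share a cell if no named element lies between them.

Two elements are *twins* if they share a cell and satisfy the same predicates $R(\cdot,\bar b)$. A named element is its own only twin.

**Definition.** A *seed* for $\varphi$ is a finite structure $B\models A$ with a subset $C\subseteq B_o$ such that:

- every element of $B_o$ has a twin in $C$;
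- $\psi^*$ holds in $B$ when every quantifier $\forall x$ is restricted to $C$.

We write $\models_C$ for this restricted satisfaction.

## 3. Cutting

**Lemma 3.** *If $\varphi$ is satisfiable, it has a seed with at most $|T|$ side elements, at most $g$ named elements, and at most $K+\ell(g+K)$ unnamed elements of sort $o$.*

*Proof.* Take $M\models A\wedge\psi^*$ and shrink its side sorts to the values of $T$. This gives a substructure, because no function leads from $o$ to a side sort. It is therefore still a model, and we again call it $M$. It has at most $g$ named elements and at most $K$ twin classes of unnamed elements.

Let $C$ contain exactly one element of each twin class. In particular, $C$ contains every named element. Put

$$B_o=C\cup\{f^M(r,\bar b): r\in C,\ \text{all } f \text{ and } \bar b\}.$$

Let $B$ be the restriction of $M$ to $B_o$ and the side sorts, where any function value that falls outside $B$ is replaced by an arbitrary element of $C$. The size bounds are immediate.

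When $x$ takes a value in $C$, the value in $M$ of every term of $\psi^*$ lies in $B$, by (∗). By induction on terms, each such term has the same value in $B$. So $B$ and $M$ have the same named elements, and elements of $B_o$ are twins in $B$ exactly when they are twins in $M$. The two structures also agree on all literals of $\psi^*$ when $x\in C$. Restricting universal quantifiers preserves truth, so $B\models_C\psi^*$. ∎

## 4. Stacking

**Lemma 4.** *If $(B,C)$ is a seed, then $A\wedge\psi^*$ has a model $N$ in a unit template whose nodes are the elements of $B$. The summary nodes are the unnamed elements of $B_o$.*

*Proof.* **Domain and relations.** The side sorts, and the symbols not involving $o$, are as in $B$. The elements of $N_o$ are the *copies* $(a,z)$ of elements $a\in B_o$ at *levels* $z\in\mathbb Z$. All copies of a named element $a$ are identified with the single element $(a,0)$, which we also write as $a$.

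Order the copies $(a,z)$ first by the cell of $a$, then by $z$, then by $a$. This lexicographic order is linear, so $N\models A$. The identification causes no ambiguity, since a named element is alone in its cell.

Let $R((a,z),\bar b)$ hold in $N$ exactly when $R(a,\bar b)$ holds in $B$. A constant or function with value of sort $o$ and no argument of sort $o$ takes the level-0 copy of its value in $B$.

**Functions.** For each $a\in B_o$ fix a twin $r(a)\in C$. For $w=(a,z)\in N_o$, put $r_w=r(a)$ and define $e_w:B_o\to N_o$ by

$$
e_w(u)=\begin{cases}
(u,z-1)&\text{if } u\prec r_w,\\
w&\text{if } u=r_w,\\
(u,z+1)&\text{if } r_w\prec u.
\end{cases}
$$

This map has three properties.

- **(E1)** $e_w(r_w)=w$.
- **(E2)** $e_w(u)$ is a copy of a twin of $u$. Hence $e_w$ fixes the named elements and preserves the truth value of every $R(\cdot,\bar b)$.
- **(E3)** $e_w$ is strictly increasing.

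Only (E3) needs an argument. Let $u\prec v$. If they lie in different cells, use (E2). Otherwise both are unnamed, and their images are copies of elements of one cell. If $u\preceq r_w\preceq v$, then $e_w(u)$ has a lower level than $e_w(v)$. If not, the images are the copies of $u$ and $v$ on a common level. Either way, $e_w(u)\prec e_w(v)$.

Define the remaining functions by

$$f^N(w,\bar b)=e_w\big(f^B(r_w,\bar b)\big).\tag{1}$$

**Truth.** Let $\beta$ be an assignment to the side variables. Every $x$-free term of $\psi^*$ has the same value in $N$ as in $B$. This follows by induction on terms, and the only case to check is a term $f(t,\bar t)$ with $t$ of sort $o$. Let its arguments have values $c,\bar b$. Both $c$ and $f^B(c,\bar b)$ are named. So $r_c=c$, and (1) and (E2) give $f^N(c,\bar b)=f^B(c,\bar b)$.

Write $[w,\beta]$ for $\beta$ extended by $x\mapsto w$. For every term $t$ of sort $o$ in $\psi^*$ and every $w\in N_o$,

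$$t^N[w,\beta]=e_w\big(t^B[r_w,\beta]\big).\tag{2}$$

For $x$-free terms this follows from the last paragraph and (E2). For $x$ it is (E1), and for $f(x,\bar t)$ it is (1). By (∗) there are no other terms.

We claim that for every subformula $\chi$ of $\psi^*$, and all $w$ and $\beta$,

$$B\models_C\chi[r_w,\beta]\quad\Longrightarrow\quad N\models\chi[w,\beta].$$

For literals this follows from (2), since (E2) and (E3) show that $e_w$ preserves and reflects all relations, including $\prec$ and equality. The induction steps for $\wedge$, $\vee$ and side quantifiers are immediate. The step for $\forall x$ holds because $r_{w'}\in C$ for every $w'\in N_o$. Thus $N\models\psi^*$.

**Template.** It remains to read off the description of $N$. Constants denote side elements or named elements, which are the regular nodes. Relations other than $\prec$ ignore levels.

For summary nodes $a,a'$ in one cell, the order is given by $x_1\le x_2$ if $a\prec a'$, and by $x_1<x_2$ otherwise. For all other pairs of nodes it is $\top$ or $\bot$.

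At nodes $a,\bar b$, put $u=f^B(r(a),\bar b)$. Then (1) is one of $(u,x_1-1)$, $(a,x_1)$ and $(u,x_1+1)$, with the index term replaced by $0$ if the target is regular. All other functions use the index term $0$. ∎

**Example.** Let $\psi=\forall x\,(x\prec f(x)\wedge f(x)\prec h(x))$. Then $A\wedge\psi$ has only infinite models. It has a three-element seed $r\prec p\prec q$ with $C=\{r\}$, $f(r)=p$ and $h(r)=q$; the other function values are arbitrary. Stacking gives $f(a,z)=(p,z+1)$ and $h(a,z)=(q,z+1)$.

## 5. Proofs of the theorems

*Proof of Theorem 2.* Lemma 3 gives 1 ⇒ 2, since its three bounds sum to $n$. Lemma 4 gives 2 ⇒ 3, after forgetting the added symbols. The implication 3 ⇒ 1 is trivial. There are at most $g$ regular nodes of sort $o$, and at most $K+\ell(g+K)\le(2\ell+1)K$ summary nodes. ∎

*Proof of Theorem 1.* Let $\mathcal F(\varphi)$ consist of all unit templates for the vocabulary of $\varphi$ whose nodes are drawn from $\{1,\dots,n\}$. This set is finite and computable, and it has the required property by Theorem 2.

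To decide satisfiability, enumerate the pairs $(B,C)$ with at most $n$ elements and test whether one is a seed. Each test only evaluates terms and formulas in a finite structure. ∎

## 6. A complement: the exact number of summary nodes

This section is not needed for Theorems 1 and 2. It shows that the same verification, combined with the rank offsets of [1], gives the best possible number of summary nodes.

**Proposition 5.** *Every satisfiable OSC sentence has a model in a template of $\mathbb S$ with at most $K=(g+1)2^m$ summary nodes and offsets $|k|\le\ell$. For all $g,m\ge0$, some one-sorted sentence with $\ell=2$ requires $K$ summary nodes.*

*Proof.* Use the seed of Lemma 3, in which each $u\in B_o$ has exactly one twin $r(u)\in C$. In Lemma 4, keep only the copies of elements of $C$. This leaves at most $K$ summary nodes.

For $w=(a,z)$ with $a\in C$, let $U$ consist of $a$ and all values $f^B(a,\bar b)$. Number $U$ in increasing order by consecutive integers $d(u)$, with $d(a)=0$. Then $|d(u)|\le\ell$. Put

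$$e_w(u)=(r(u),\,z+d(u))\qquad(u\in U),$$

and let $e_w$ fix the named elements. These two prescriptions agree where they overlap.

This partial map satisfies (E1)–(E3), since levels strictly increase within each cell. It is defined wherever (1) and (2) use it. The verification in Lemma 4 therefore applies unchanged, and the index terms are $0$ or $x_1+d(u)$.

For the lower bound, take constants $c_1,\dots,c_g$ and read $m$ unary predicates as a colour in $\mathbb Z/2^m\mathbb Z$. Let $\psi$ say that $c_1\prec\dots\prec c_g$ and that, for all $x$:

- $h(x)\prec x\prec f(x)$;
- $x\prec c_i$ implies $f(x)\prec c_i$, for each $i$;
- the colour of $f(x)$ is the colour of $x$ plus one.

This is satisfiable over $\mathbb Q$, with every colour dense. In any model, each of the $g+1$ open intervals determined by the constants is nonempty and closed under $f$. So, for each interval and each colour, the set of elements of that colour in that interval is nonempty and has no maximum. These $K$ sets are disjoint.

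In a symbolic model from $\mathbb S$, each summary node has a single colour. It is ordered by $x_1<x_2$, the only permitted formula that gives a strict linear order. Each of the $K$ sets therefore meets it in an interval of indices. There are finitely many nodes and none of the sets has a maximum, so each set contains all sufficiently high elements of some summary node. Disjoint sets require different nodes for this. ∎
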